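# Extremal Betti numbers of ordered configuration spaces and loop space homology.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a simply connected finite complex with one point removed. Over any field and for each fixed $j$, we find the asymptotics of the compactly supported Betti number of degree $n+j$ of its ordered configuration space of $n$ points. This number is $(n-1)!$ times a polynomial in $\log n$, up to a power-saving error, and the polynomials are governed by the Poincaré series of the loop space of the complex. For a punctured closed manifold, these are the Betti numbers at bounded distance from the top degree. In particular, they determine the ranks of the homotopy groups of the manifold. We give applications to torsion, to linear recurrences and to finite group actions.

# Introduction.

The cohomology of the ordered configuration space $F_n(Y)$ is the abutment of spectral sequences due to Cohen-Taylor, Bendersky-Gitler and Totaro [6, 4, 19]. How it depends on $Y$ is the question with which Petersen opens [17]. He shows that $H_c^*(F_n(Y))$ is computed by a complex built from the compactly supported cochains of $Y$ and their product. That complex grows factorially with $n$, and its cohomology is not known in general.

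Arabia [3] computed the Poincaré polynomials when $H_c^*(Y)\to H^*(Y)$ is zero, a hypothesis which makes the product trivial (see also [17]). Put
$$b_n(t)=\sum_j \dim H_c^{n+j}(F_n(Y))\,t^j,\qquad P(t)=b_1(t).$$
His formula is
$$b_n=P(P+1)\cdots(P+n-1).$$

When the product is not trivial, one looks for patterns as $n$ grows. For manifolds, representation stability provides them in fixed degree [5]. At bounded distance from the top degree, Knudsen, Miller and Tosteson [12] proved that the rational Betti numbers of the *unordered* configuration spaces are eventually quasi-polynomial, a property they call extremal stability. To our knowledge, the corresponding problem for ordered configurations has remained open in the presence of cup products.

We solve this problem for $Y=X\setminus\{x\}$, where $X$ is any simply connected finite complex, over any field. Arabia's formula remains true asymptotically, up to a factor independent of $n$, once $P$ is replaced by
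$$Q(t)=1-\Big(\sum_j\dim H_j(\Omega X)\,t^j\Big)^{-1}.$$
More precisely (Thm. 2), there is a series $S\in1+t\mathbf R[[t]]$ such that
$$b_n=S\cdot Q(Q+1)\cdots(Q+n-1)+O\big((n-1)!\,n^{-\varepsilon}\big)$$
in each degree in $t$, with $\varepsilon>0$ depending on the degree. No formality is assumed.

It follows that the Betti numbers of the configuration spaces determine those of $\Omega X$. It also follows that torsion in loop space homology produces torsion of factorial rank in configuration spaces, and that in general the $b_n$ satisfy no linear recurrence with polynomial coefficients. The series $S$ is obtained as a limit, and we have no closed formula for it. We do not treat the unpunctured space $X$.

The proof attaches to $X$ several arcs, each with a moving end. This gives local systems on the powers $X^m$, which are related by the diagonal maps. We show that their homology is almost free over that of the loop space (Thm. 1). Loops were related to relative homology of cartesian powers by Beilinson (see [7]), and to configuration spaces of surfaces by Moriyama [16]. We need neither result. We do use the Fadell-Neuwirth device of singling out one point [8], and Joyal's calculus of generating functions [10].

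**Content.**

1. Configurations on a space with moving arcs.
2. Asymptotic freeness of the monodromy.
3. The product formula and its applications.

# 1 Configurations on a space with moving arcs.

In this section we construct the local systems and establish the two relations between them on which everything else rests.

## 1.1 Notations.

- $k$ is a field. Homology, dimensions and tensor products are taken over $k$.
- $X$ is a simply connected finite simplicial complex with base vertex $x$. If a space $Z$ contains $x$, then $Z^\circ=Z\setminus\{x\}$.
- $b_{n,j}=\dim H_c^{n+j}(F_n(X^\circ))$ and $b_n=\sum_j b_{n,j}t^j$, so that $b_0=1$.
- $P=\sum_j\dim\tilde H^{j+1}(X)\,t^j$, $\;P_\Omega=\sum_j\dim H_j(\Omega X)\,t^j$ and $Q=1-P_\Omega^{-1}$. Both $P$ and $Q$ have zero constant term.
- Inequalities and estimates between series in $t$ are meant coefficient by coefficient.
- For a sequence $u=(u(n))_{n\ge0}$ of numbers, we put
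$$\hat u(z)=\sum_n u(n)\frac{z^n}{n!},\qquad (\mathsf Uu)(n)=\sum_{a\le n}\frac{n!}{a!}\,u(a).$$
The generating function of $\mathsf Uu$ is $\hat u/(1-z)$, and that of $n\mapsto u(n+1)$ is $\hat u'$. The same formula, with direct sums, defines $\mathsf U$ on sequences of objects of an additive category.
- For $y=(y_1,\dots,y_m)\in X^m$ we set $y_0=x$. For $0\le i\le m$, the map $\sigma_i:X^m\to X^{m+1}$ is $y\mapsto(y,y_i)$. These maps are sections of the projection $p:X^{m+1}\to X^m$.

## 1.2 A first estimate.

**Lemma 1** *We have $b_n\le P(P+1)\cdots(P+n-1)$. In particular $b_{n,j}=0$ for $j<0$. For fixed $j\ge 0$, both $b_{n,j}$ and $b_{n+1,j}-n\,b_{n,j}$ are $O((n-1)!\log^j n)$.*

**Proof.** Write $F_n$ for $F_n(X^\circ)$. The complement of the open set $F_{n+1}$ in $F_n\times X^\circ$ consists of $n$ disjoint copies of $F_n$. Hence there is an exact sequence
$$H_c^{n+j}(F_n\times X^\circ)\to H_c^{n+j}(F_n)^{\oplus n}\to H_c^{n+1+j}(F_{n+1})\to H_c^{n+1+j}(F_n\times X^\circ).$$
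The outer terms have dimensions $(Pb_n)_{j-1}$ and $(Pb_n)_j$. Therefore
$$b_{n+1}\le(n+P)\,b_n,\qquad |b_{n+1,j}-n\,b_{n,j}|\le(Pb_n)_{j-1}+(Pb_n)_j.$$
The estimates follow from $\prod_{0<a<n}(1+P/a)\le\exp(P\sum_{0<a<n}1/a)$. ◇

## 1.3 The complexes $\mathcal F_m(n)$.

We use direct images with proper supports and base change as in [11]. A complex of sheaves on a polyhedron is called *locally constant* if it is bounded and its cohomology sheaves are locally constant of finite rank. This property is stable under cones. A locally constant complex on $B\times[0,1]$ is the pull-back of a complex on $B$ [11, §2.7].

For $y\in X^m$, let $X_y$ be obtained from $X$ by attaching $m$ copies of $[0,1]$, the $i$-th one by $0\mapsto x$ and $1\mapsto y_i$. The spaces $X_y$ are the fibres of a map $\bar Y_m\to X^m$, where $\bar Y_m$ is the compact space obtained by attaching $m$ copies of $X^m\times[0,1]$ to $X^m\times X$. Removing the section $x$ gives a map $q:Y_m\to X^m$ with fibres $X_y^\circ$.

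Let $\pi$ be the projection to $X^m$ of the fibrewise configuration space of $n$ points in $Y_m$. We put
$$\mathcal F_m(n)=R\pi_!k\,[n].$$
The stalk of this complex at $y$ has cohomology $H_c^{n+j}(F_n(X_y^\circ))$ in degree $j$. The construction is invariant under permutations of the $m$ coordinates.

Stratify the fibrewise configuration space according to which points lie on each open arc, and in which order. Each stratum is, over $X^m$, a product $X^m\times F_a(X^\circ)\times\mathbf R^{n-a}$. Thus $\mathcal F_m(n)$ is a finite iterated extension of constant complexes, and is locally constant.

## 1.4 Adding an arc and adding a point.

**Proposition 1** *Let $m,n\ge0$.*

*1) For $0\le i\le m$, there is an isomorphism $\sigma_i^*\mathcal F_{m+1}(n)\cong(\mathsf U\mathcal F_m)(n)$.*

*2) There is a distinguished triangle, whose first arrow consists of the restriction maps,*
$$Rp_*\mathcal F_{m+1}(n)\longrightarrow\bigoplus_{i=0}^m\sigma_i^*\mathcal F_{m+1}(n)\longrightarrow\mathcal F_m(n+1)\xrightarrow{+1}.$$

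**Proof.** For a point $(y,y')$ of $\bar Y_m$, with $y'\in X_y$, attach to $X_y$ one more arc, from $x$ to $y'$. Applying the construction of 1.3 to this family gives a complex $\mathcal G$ on $\bar Y_m$. It is again an iterated extension of constant complexes. Its restriction to $X^m\times X$ is $\mathcal F_{m+1}(n)$.

1) When $y'=x$, the fibre with $x$ removed is $X_y^\circ\sqcup(0,1)$. Its configuration space of $n$ points is the disjoint union, over $a\le n$, of $n!/a!$ copies of $F_a(X_y^\circ)\times\mathbf R^{n-a}$. This decomposition holds in families, and proves the case $i=0$. For $i\ge1$, the $i$-th arc is a homotopy from $\sigma_0$ to $\sigma_i$ in $\bar Y_m$. Hence $\sigma_i^*\mathcal G\cong\sigma_0^*\mathcal G$.

2) Suppose $y'\ne x$. The configurations having at least one point on the new arc $(0,1]$ form a closed set. It is stratified by products with a factor $F_a((0,1])$, $a\ge1$. This factor is a disjoint union of closed half-spaces, so it has no compactly supported cohomology.

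The complementary open set is $F_n(X_y^\circ\setminus\{y'\})$. As $(y,y')$ varies in $Y_m$, these open sets form the fibrewise configuration space of $n+1$ points in $Y_m$. By base change,
$$\mathcal F_m(n+1)\cong Rq_!(\mathcal G|_{Y_m})[1].$$

Let $C$ be the mapping cylinder of $\coprod_{i=0}^m\sigma_i$. Let $E\subset C$ be the union of its $m+1$ free ends, and $C_0$ the closed cylinder of index $0$. There is a map $C\to\bar Y_m$ over $X^m$ which collapses $C_0$ to the section $x$ and sends the other cylinders to the arcs. It identifies $C\setminus(E\cup C_0)$ with $Y_m$.

Pull $\mathcal G$ back to $C$. On each cylinder it comes from $X^m$. A half-open cylinder therefore contributes nothing to the direct image with proper supports on $X^m$.

Applied to $C_0\setminus E$, this remark identifies $Rq_!(\mathcal G|_{Y_m})$ with the direct image with proper supports from $C\setminus E$. This is the fibre of the restriction map from the direct image of $C$ to that of $E$. Applied to $C\setminus X^{m+1}$, the remark identifies the direct image of $C$ with $Rp_*\mathcal F_{m+1}(n)$. Finally, transport along the cylinders identifies restriction to $E$ with restriction along the $\sigma_i$. ◇

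## 1.5 Monodromy.

Choose a connected topological group $G$ with $BG\simeq X$. Put $H=H_*(G)$ and $A_m=H_*(G^m)=H^{\otimes m}$. These are connected graded algebras of finite type. We also write $\sigma_i$ for the homomorphism $G^m\to G^{m+1}$, $g\mapsto(g,g_i)$, where $g_0=1$.

We use the standard equivalence between locally constant complexes on $X^m$ and dg modules over $C_*(G^m)$ with finite dimensional homology (see [9] and [13, App. A]). The underlying complex of the module is the stalk at the base point. Pull-back corresponds to restriction of scalars, and $Rp_*$ to homotopy invariants under the last factor $G$. Since $X$ is finite, linear duality exchanges homotopy invariants with the homotopy orbits $\mathcal B_{hG}=k\otimes^L_{C_*(G)}\mathcal B$.

Let $\mathcal B_m(n)$ be the $C_*(G^m)$-module dual to $\mathcal F_m(n)$. Its homology $M_m(n)$ is a graded $A_m$-module. Proposition 1 becomes:

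**Corollary 1** *We have $\sigma_i^*\mathcal B_{m+1}\simeq\mathsf U\mathcal B_m$ for $0\le i\le m$. There is a distinguished triangle of $C_*(G^m)$-modules*
$$(\star^1)\qquad\mathcal B_m(n+1)\longrightarrow\bigoplus_{i=0}^m\sigma_i^*\mathcal B_{m+1}(n)\longrightarrow\mathcal B_{m+1}(n)_{hG}\xrightarrow{+1},$$
*in which the orbits are taken under the last factor and the second arrow consists of the canonical maps.*

In particular, the Poincaré series of $M_m(n)$ is $(\mathsf U^mb)(n)$. By Lemma 1, $M_m(n)$ vanishes in negative degrees, and all the generating functions used below converge for $0\le z<1$.

# 2 Asymptotic freeness of the monodromy.

Up to powers of $\log(1-z)$, the generating function of $\dim M_m(n)_j$ is at most of order $(1-z)^{-m}$. We show that the relations of $M_m(n)$ are fewer by a power of $1-z$.

## 2.1 Modules with few relations.

Fix $j\ge0$. Let $A$ be a connected graded algebra of finite type, with augmentation ideal $\bar A$. Let $M$ be a non-negatively graded left $A$-module of finite type, and
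$$0\to R\to\Phi\to M\to0$$
its minimal free cover. We put
$$\eta(M)=\dim R_{<j},\qquad T(M)=\mathrm{Tor}_1^A(k,M)_j=R_j/(\bar AR)_j,$$
adding the algebra as a superscript when necessary. Any other free cover has a kernel of dimension at least $\eta(M)$ in degrees $<j$.

In what follows, $O(\eta)$ stands for a quantity bounded by a constant times $\eta(M)$. The constant depends on $j$ and on the algebras, but not on $M$. Since $R$ is generated by lifts of a basis of $\mathrm{Tor}_1^A(k,M)$, we have
$$(\star^2)\qquad\eta(M)=O\Big(\sum_{i<j}\dim\mathrm{Tor}_1^A(k,M)_i\Big).$$

**Lemma 2** *1) The space $(\bar AR)_j$ has dimension $O(\eta)$. So has $\mathrm{Tor}_s^A(k,M)_i$, if $s\ge1$ and $i<j$, or if $s\ge2$ and $i=j$.*

*2) Let $A'\subset A$ be a graded subalgebra over which $A$ is a free left module. Then $\eta^{A'}(M)\le\eta(M)$, and $T^{A'}(M)$ is a quotient of $(R\cap\bar A'\Phi)_j$. The natural map $T^{A'}(M)\to T^A(M)$ is induced by the inclusion into $R_j$. Its kernel has dimension $O(\eta)$.*

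**Proof.** The space $(\bar AR)_j$ is a quotient of $(\bar A\otimes R)_j$. For $s\ge1$, we have $\mathrm{Tor}_s^A(k,M)=\mathrm{Tor}_{s-1}^A(k,R)$. By the bar construction, this is a subquotient of $\bar A^{\otimes(s-1)}\otimes R$. In the stated degrees only $R_{<j}$ is involved, which proves 1).

For 2), $\Phi$ is free over $A'$, so $\mathrm{Tor}_1^{A'}(k,M)=(R\cap\bar A'\Phi)/\bar A'R$. The kernel of the natural map is a subquotient of $(\bar AR)_j$. ◇

**Lemma 3** *Let $K$ be a power of $G$ and $A=H_*(K)$. Let $\mathcal B$ be a $C_*(K)$-module whose homology $M$ is as above.*

*1) In degrees $\le j$, the kernel and cokernel of $k\otimes_AM\to H_*(\mathcal B_{hK})$ have dimension $O(\eta)$.*

*2) There is a map, natural in $(K,\mathcal B)$ and with kernel of dimension $O(\eta)$,*
$$e:T(M)\longrightarrow\mathrm{coker}\big(M_{j+1}\to H_{j+1}(\mathcal B_{hK})\big).$$

**Proof.** Consider the Eilenberg-Moore spectral sequence [14, Ch. 7]
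$$E^2_{s,i}=\mathrm{Tor}^A_s(k,M)_i\Rightarrow H_{s+i}(\mathcal B_{hK}).$$
The map in 1) is its edge homomorphism. The map $e$ is the projection $E^2_{1,j}\to E^\infty_{1,j}$, followed by the inclusion into the cokernel. The kernels and the cokernel in question are built from subquotients of the $E^2_{s,i}$ with $s\ge1$ and $i<j$. Lemma 2 applies. ◇

## 2.2 The freeness theorem.

**Theorem 1** *For all $m\ge1$ and $j\ge0$, there is an $\varepsilon>0$ such that*
$$\sum_n\dim\mathrm{Tor}_1^{A_m}(k,M_m(n))_j\,\frac{z^n}{n!}=O\big((1-z)^{-m+\varepsilon}\big),\qquad0\le z<1.$$

The theorem reduces to two inequalities. Fix $m,j\ge1$, and put, for every $l\ge 1$,
$$\tau_l(n)=\dim T(M_l(n)),\qquad\eta_l(n)=\eta(M_l(n)).$$
For $0\le i\le m$, let $K_i(n)$ be the image of the natural map
$$T^{A_m}(\sigma_i^*M_{m+1}(n))\longrightarrow T^{A_{m+1}}(M_{m+1}(n)).$$
By Corollary 1, the source has dimension $(\mathsf U\tau_m)(n)$.

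For subspaces $W,W'$ of a finite dimensional space, write $d(W,W')=\dim\big((W+W')/W'\big)$. This function satisfies the triangle inequality and does not increase under linear maps. We put
$$\delta_i(n)=d(K_0(n),K_i(n)).$$

The first inequality says that the relations grow slowly if the subspaces $K_i$ are far apart. The second says that they are far apart. All implied constants are independent of $n$.

**Lemma 4** *For $1\le i\le m$,*
$$\tau_m(n+1)+\delta_i(n)\le m\,(\mathsf U\tau_m)(n)+O(\eta_{m+1}(n)).$$

**Lemma 5** *With $c=j(m+1)^j$,*
$$(\mathsf U^j\tau_m)(n)\le c\sum_{i=1}^m(\mathsf U^{j-1}\delta_i)(n)+O(\eta_{m+j}(n)).$$

**Proof of Theorem 1.** We use induction on $j$, for all $m$ at once. For $j=0$ the Tor group is zero.

Let $j\ge1$. By $(\star^2)$ and the induction hypothesis, there is an $\varepsilon>0$ such that $\hat\eta_l=O((1-z)^{-l+\varepsilon})$ for $l=m+1$ and $l=m+j$. Take generating functions in the two lemmas, and multiply the second inequality by $(1-z)^{j-1}$. We get
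$$\hat\tau_m'+\hat\delta_i\le\frac{m\,\hat\tau_m}{1-z}+O\big((1-z)^{-m-1+\varepsilon}\big),$$
$$\frac{\hat\tau_m}{1-z}\le c\sum_{i=1}^m\hat\delta_i+O\big((1-z)^{-m-1+\varepsilon}\big).$$
Averaging the first inequality over $i$ and using the second gives
$$\hat\tau_m'\le\Big(m-\frac1{cm}\Big)\frac{\hat\tau_m}{1-z}+O\big((1-z)^{-m-1+\varepsilon}\big).$$

Choose $0<\varepsilon'<\min(\varepsilon,1/(cm))$. Since $\hat\tau_m\ge0$, the derivative of $(1-z)^{m-\varepsilon'}\hat\tau_m$ is bounded above by a constant times $(1-z)^{-1+\varepsilon-\varepsilon'}$. This bound is integrable on $[0,1)$. Hence $(1-z)^{m-\varepsilon'}\hat\tau_m$ is bounded. ◇

## 2.3 The effect of one more point.

**Proof of Lemma 4.** Write $\mathcal B=\mathcal B_{m+1}(n)$, $M=M_{m+1}(n)$, $M'=M_m(n+1)$ and $\eta=\eta_{m+1}(n)$. The triangle $(\star^1)$ and the natural maps give
$$T^{A_m}(M')\xrightarrow{\ \alpha\ }\bigoplus_{l=0}^mT^{A_m}(\sigma_l^*M)\xrightarrow{\ \beta\ }T^{A_{m+1}}(M).$$

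*The kernel of $\alpha$ has dimension $O(\eta)$.* Let $N=H_*(\mathcal B_{hG})$, and let $I$ be the image of the canonical map $M\to N$. The homology sequence of $(\star^1)$ breaks into exact sequences of $A_m$-modules
$$0\to J\to M'\to L\to0,\qquad0\to L\to\bigoplus_l\sigma_l^*M\to I\to0,$$
where $J_a\cong(N/I)_{a+1}$. Therefore
$$\dim\ker\alpha\le\dim\mathrm{Tor}_1^{A_m}(k,J)_j+\dim\mathrm{Tor}_2^{A_m}(k,I)_j.$$

Apply Lemmas 2.2 and 3.1 to the last factor $H$ of $A_{m+1}$. They show that $N/I$ and the kernel of $k\otimes_HM\to I$ have dimension $O(\eta)$ in degrees $\le j$.

Thus $\dim J_{<j}=O(\eta)$. This bounds the first Tor group, which is a subquotient of $(\bar A_m\otimes J)_j$.

If $\Phi$ is the minimal free cover of $M$, then $k\otimes_H\Phi$ is free over $A_m$. It maps onto $I$, with kernel of dimension $O(\eta)$ in degrees $<j$. So $\eta(I)=O(\eta)$, and Lemma 2.1 bounds the second Tor group.

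*The rank of $\beta\alpha$ is $O(\eta)$.* Taking homotopy orbits under $G^m$ in $(\star^1)$ shows that the composite
$$\mathcal B_m(n+1)_{hG^m}\longrightarrow\bigoplus_l(\sigma_l^*\mathcal B)_{hG^m}\longrightarrow\mathcal B_{hG^{m+1}}$$
is zero. By naturality in Lemma 3.2, $e\beta\alpha=0$. The kernel of $e$ has dimension $O(\eta)$.

These two bounds give
$$\tau_m(n+1)\le\dim\ker\beta+O(\eta)=(m+1)(\mathsf U\tau_m)(n)-\mathrm{rk}\,\beta+O(\eta).$$
The group $G^{m+1}$ is the product of $\sigma_i(G^m)$ and the last factor, as a left $G^m$-space. So $A_{m+1}$ is free over $\sigma_i(A_m)$, and Lemma 2.2 yields
$$\mathrm{rk}\,\beta\ge\dim K_i(n)+\delta_i(n)\ge(\mathsf U\tau_m)(n)+\delta_i(n)-O(\eta).$$
Substituting this bound proves the lemma. ◇

## 2.4 Diagonal subgroups.

For a map $f:\{1,\dots,j\}\to\{0,\dots,m\}$, define
$$\sigma_f:G^m\to G^{m+j},\qquad\sigma_f(g)=(g,g_{f(1)},\dots,g_{f(j)}).$$
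As above, $A_{m+j}$ is a free left module over $\sigma_f(A_m)$. Let $I_f$ be the right ideal $\sigma_f(\bar A_m)A_{m+j}$.

**Lemma 6** *The intersection of the $I_f$ is zero in degrees $\le j$.*

**Proof.** The map
$$q_f:G^m\times G^j\to G^j,\qquad q_f(g,h)=(h_a^{-1}g_{f(a)})_{1\le a\le j},$$
is invariant under left multiplication by $\sigma_f(G^m)$. Hence $q_{f*}$ vanishes on $I_f$. By duality, it suffices to show that the images of the $q_f^*$ span $H^*(G^{m+j})$ in degrees $\le j$.

Consider a monomial
$$\mu=\varphi_1(g_1)\cdots\varphi_m(g_m)\,\psi_1(h_1)\cdots\psi_j(h_j)$$
of degree $\le j$. Here each $\varphi_i$ and $\psi_a$ is either $1$ or a homogeneous class of positive degree in $H^*(G)$, pulled back along the indicated map.

At most $j$ factors differ from $1$. We can therefore assign to the indices $i$ with $\varphi_i\ne1$ pairwise distinct indices $a(i)$ with $\psi_{a(i)}=1$. Put $f(a(i))=i$, and $f=0$ elsewhere. The class
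$$\prod_{\varphi_i\ne1}\varphi_i(h_{a(i)}^{-1}g_i)\prod_a\psi_a(h_a)$$
lies in the image of $q_f^*$. It equals $\mu$ plus terms of smaller total degree in the variables $g$. Induction on that degree completes the proof. ◇

**Proof of Lemma 5.** Let $0\to R\to\Phi\to M\to0$ be the minimal free cover of $M=M_{m+j}(n)$, and let $\eta=\eta_{m+j}(n)$. Put $W_f=(R\cap I_f\Phi)_j$, and write $W_0$ when $f$ is the zero map.

Since $\Phi$ is free on generators of non-negative degree, Lemma 6 gives $\bigcap_fW_f=0$. By Lemma 2.2, $W_0$ maps onto $T^{A_m}(\sigma_f^*M)$ for $f=0$. This space has dimension $(\mathsf U^j\tau_m)(n)$ by Corollary 1. Hence
$$(\star^3)\qquad(\mathsf U^j\tau_m)(n)\le\dim W_0\le\sum_fd(W_0,W_f).$$

Suppose that $f$ and $f'$ differ at a single index $a$, with $f(a)=0$ and $f'(a)=i$. Let $\rho:G^{m+1}\to G^{m+j}$ send $(g,h)$ to $\sigma_f(g)$ with its coordinate of index $m+a$ replaced by $h$. Then $\sigma_f=\rho\sigma_0$ and $\sigma_{f'}=\rho\sigma_i$.

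Up to a permutation of coordinates, $\rho$ is a composite of $j-1$ maps of the form $\sigma_l$. By Corollary 1,
$$\rho^*M\cong(\mathsf U^{j-1}M_{m+1})(n)$$
as $A_{m+1}$-modules. The subspaces of $T(\rho^*M)$ coming from $\sigma_0$ and $\sigma_i$ are the corresponding direct sums of spaces $K_0$ and $K_i$. The value of $d$ on them is thus $(\mathsf U^{j-1}\delta_i)(n)$.

By Lemma 2.2, their images in $T(M)=R_j/(\bar A_{m+j}R)_j$ are the images of $W_f$ and $W_{f'}$. Since $\dim(\bar A_{m+j}R)_j=O(\eta)$, we obtain
$$d(W_f,W_{f'})\le(\mathsf U^{j-1}\delta_i)(n)+O(\eta).$$
Each of the $(m+1)^j$ maps $f$ is reached from the zero map in at most $j$ such steps. The triangle inequality and $(\star^3)$ give the lemma. ◇

# 3 The product formula and its applications.

## 3.1 Asymptotics of the Betti numbers.

**Theorem 2** *Let $X$ be a simply connected finite complex and $k$ a field. There is a series $S\in1+t\mathbf R[[t]]$ with the following property. For every $j$, there is an $\varepsilon>0$ such that*
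$$\dim H_c^{n+j}(F_n(X^\circ))=[t^j]\big(S\cdot Q(Q+1)\cdots(Q+n-1)\big)+O\big((n-1)!\,n^{-\varepsilon}\big).$$
*Equivalently, this dimension is $(n-1)!\,\big(p_j(\log n)+O(n^{-\varepsilon})\big)$, where the polynomials $p_j$ are defined by*
$$\sum_jp_j(\lambda)\,t^j=\frac{S(t)\,e^{\lambda Q(t)}}{\Gamma(Q(t))}.$$

Here $1/\Gamma$ stands for its power series at $0$. If $X$ is a closed manifold of dimension $d$, Poincaré duality identifies the group in the theorem with $H_{(d-1)n-j}(F_n(X^\circ))$.

For example, $\Omega\mathbf CP^2\simeq S^1\times\Omega S^5$. So for $X=\mathbf CP^2$ the series in the formula is $Q=t-t^2+t^3$, whereas $P=t+t^3$.

**Proof.** Fix $j$ and work modulo $t^{j+1}$. The number $\varepsilon\in(0,1)$ may be decreased in the course of the proof. We write $[V]$ for the Poincaré series of a graded vector space $V$, and put
$$s_n=\sum_{a\le n}\frac{b_a}{a!},\qquad\Pi_n=\prod_{a=1}^n\Big(1+\frac Qa\Big).$$

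We first derive an approximate recurrence. Let $M=M_1(n)$ and $N=H_*(\mathcal B_1(n)_{hG})$. Let $\eta(n)$ be the dimension, in degrees $\le j$, of the kernel of the minimal free cover of $M$. By Corollary 1 and the definition of $\eta(n)$,
$$n!\,s_n=[M]=P_\Omega\,[k\otimes_HM]+O(\eta(n)).$$
Apply Lemma 3.1 with $j+1$ in place of $j$. The map $k\otimes_HM\to N$ has kernel and cokernel of dimension $O(\eta(n))$ in degrees $\le j+1$. The homology sequence of $(\star^1)$ for $m=0$ then gives
$$b_{n+1}=[M]-[N]+O(\eta(n))=(1-P_\Omega^{-1})[M]+O(\eta(n)).$$
That is,
$$(\star^4)\qquad\frac{b_{n+1}}{n!}=Q\,s_n+e_n,\qquad e_n=O\Big(\frac{\eta(n)}{n!}\Big).$$
Theorem 1 for $m=1$, evaluated at $z=1-1/n$, together with $(\star^2)$, shows that
$$(\star^5)\qquad\sum_{a\le n}|e_a|=O(n^{1-\varepsilon}),$$
where $|\cdot|$ is any norm on $\mathbf R[t]/(t^{j+1})$.

We next solve the recurrence. By $(\star^4)$,
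$$\frac{s_{n+1}}{\Pi_{n+1}}=\frac{s_n}{\Pi_n}+\frac{e_n}{(n+1)\,\Pi_{n+1}}.$$
Both $\Pi_n$ and $\Pi_n^{-1}$ are $O(\log^jn)$. Summing over dyadic intervals and using $(\star^5)$, we see that $s_n/\Pi_n$ converges to a limit $S$, and that
$$(\star^6)\qquad s_n=S\,\Pi_n+O(n^{-\varepsilon}).$$
The limits for the various $j$ are truncations of a single series. Its constant term is $1$, because $b_{n,0}=0$ for $n\ge1$.

It remains to pass from the average bound $(\star^5)$ to a bound for each $n$. Put $r_n=b_{n+1}/n!-SQ\,\Pi_n$. By $(\star^4)$ and $(\star^6)$, we have $r_n=e_n+O(n^{-\varepsilon})$. By Lemma 1, we have $r_n-r_{n-1}=O(n^{-1}\log^jn)$. With $L=\lceil n^{1-\varepsilon/2}\rceil$, it follows that
$$|r_n|\le\frac1L\sum_{n\le a<n+L}|r_a|+O\Big(\frac{L\log^jn}{n}\Big)=O(n^{-\varepsilon/2}\log^jn).$$
Since $n!\,Q\,\Pi_n=Q(Q+1)\cdots(Q+n)$, this proves the first formula.

The second follows from the estimate
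$$\frac{u(u+1)\cdots(u+n-1)}{(n-1)!}=\frac{n^u}{\Gamma(u)}\big(1+O(1/n)\big),$$
which is uniform for complex $u$ near $0$. ◇

## 3.2 Loop space homology from Betti numbers.

**Corollary 2** *The Betti numbers $b_{n,j}$, for $n$ large, determine the Betti numbers of $\Omega X$ over $k$. For $k=\mathbf Q$, they determine the ranks of all the homotopy groups of $X$.*

*In particular, the ranks of the homotopy groups of a closed simply connected smooth manifold are determined by the rational Betti numbers of the ordered configuration spaces of the punctured manifold.*

**Proof.** The Betti numbers determine the polynomials $p_j$. Let $\Theta=\sum_jp_j(\lambda)t^j$. Then $\Theta=0$ if and only if $Q=0$. Otherwise, the equation $\partial\Theta/\partial\lambda=Q\,\Theta$ determines $Q$, and hence $P_\Omega$.

Over $\mathbf Q$, the algebra $H_*(\Omega X)$ is the enveloping algebra of $\pi_*(\Omega X)\otimes\mathbf Q$ [15]. By the Poincaré-Birkhoff-Witt theorem, $P_\Omega$ determines the ranks. ◇

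**Corollary 3** *Suppose that $H_*(\Omega X;\mathbf Z)$ has $\ell$-torsion for a prime $\ell$. Then there are $j$ and $\kappa>0$ such that, for all large $n$, the group*
$$H_c^{n+j}(F_n(X^\circ);\mathbf Z)\oplus H_c^{n+j+1}(F_n(X^\circ);\mathbf Z)$$
*has at least $\kappa\,(n-1)!$ cyclic summands of order a positive power of $\ell$.*

**Proof.** The series $Q$ over $\mathbf F_\ell$ and over $\mathbf Q$ differ. By the previous proof, so do the polynomials $p_j$ for some $j$. The two Betti numbers therefore differ by at least $\kappa\,(n-1)!$ for large $n$. By the universal coefficient theorem, their difference is the number of summands in question. ◇

For Anick's four-dimensional complex [2], this applies to every prime.

## 3.3 Linear recurrences.

Arabia's formula amounts to the recurrence $b_{n+1}=(n+P)\,b_n$. In general there is no recurrence of this kind, of any order.

**Proposition 2** *Suppose that $\sum_{i=0}^rc_i(n,t)\,b_{n+i}(t)=0$ for all large $n$, where the $c_i\in\mathbf R[n,t]$ are not all zero. Then $P_\Omega$ is algebraic over $\mathbf R(t)$.*

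**Proof.** By [18], the series $B(z,t)=\sum_nb_n(t)z^n/n!$ satisfies a differential equation
$$\sum_ia_i(z,t)\,\partial_z^iB=0,$$
with polynomials $a_i$ not all zero. As $z\to1^-$, we have in each degree in $t$
$$\partial_z^iB=S\,Q(Q+1)\cdots(Q+i-1)\,(1-z)^{-Q-i}+O\big((1-z)^{-i+\varepsilon}\big).$$
For $i\ge1$ this follows from Theorem 2. For $i=0$ it follows from $(\star^6)$, since $B=(1-z)\sum_ns_nz^n$.

Let $v=\min_i(\mathrm{ord}_{z=1}a_i-i)$, and let $\gamma_i(t)$ be the value of $a_i/(1-z)^{v+i}$ at $z=1$. These polynomials are not all zero. Multiply the differential equation by $(1-z)^{Q-v}$ and let $z$ tend to $1$. Since $S$ is invertible, we get
$$\sum_i\gamma_i(t)\,Q(Q+1)\cdots(Q+i-1)=0.$$
The products have distinct degrees in $Q$, so this is a non-trivial algebraic equation. ◇

Anick [1] constructed simply connected finite complexes for which $P_\Omega$ is transcendental. For these complexes, the polynomials $b_n$ satisfy no such recurrence.

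## 3.4 Finite group actions.

Let a finite group $\Lambda$, of order invertible in $k$, act simplicially on $X$ and fix $x$. Let $\mathcal R$ be the representation ring of $\Lambda$ over $k$, tensored with $\mathbf R$. Define $b_n^\Lambda$ and $Q^\Lambda$ in $\mathcal R[[t]]$ by replacing dimensions with classes of representations.

**Theorem 3** *There is a series $S^\Lambda\in1+t\mathcal R[[t]]$ such that, in each degree in $t$ and for some $\varepsilon>0$ depending on that degree,*
$$b_n^\Lambda=S^\Lambda\cdot Q^\Lambda(Q^\Lambda+1)\cdots(Q^\Lambda+n-1)+O\big((n-1)!\,n^{-\varepsilon}\big).$$

**Proof.** The exact sequence of Lemma 1 and the homology sequence of $(\star^1)$ for $m=0$ are natural for pointed homeomorphisms of $X$. So are the monodromy action $H_*(\Omega X)\otimes M_1(n)\to M_1(n)$ and the identification of the stalk $M_1(n)$ with $(\mathsf UM_0)(n)$. All of them are therefore equivariant.

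An equivariant section of $M_1(n)\to k\otimes_HM_1(n)$ makes the minimal free cover equivariant as well. The norm of a representation in $\mathcal R$ is bounded by a constant times its dimension. Thus $(\star^4)$, $(\star^5)$ and the asymptotic estimates of Lemma 1 hold with coefficients in $\mathcal R$. The rest of the proof of the first formula of Theorem 2 is valid over any finite dimensional commutative $\mathbf R$-algebra. ◇

# References.

[1] D. J. Anick, A counterexample to a conjecture of Serre, *Ann. of Math.* 115 (1982), 1–33.

[2] D. J. Anick, A loop space whose homology has torsion of all orders, *Pacific J. Math.* 123 (1986), 257–262.

[3] A. Arabia, Espaces de configuration généralisés. Espaces topologiques $i$-acycliques. Suites spectrales "basiques", arXiv:1609.00522.

[4] M. Bendersky, S. Gitler, The cohomology of certain function spaces, *Trans. Amer. Math. Soc.* 326 (1991).

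[5] T. Church, J. Ellenberg, B. Farb, FI-modules and stability for representations of symmetric groups, *Duke Math. J.* 164 (2015).

[6] F. R. Cohen, L. R. Taylor, Computations of Gelfand-Fuks cohomology, the cohomology of function spaces, and the cohomology of configuration spaces, *Lecture Notes in Math.* 657, Springer, 1978.

[7] P. Deligne, A. B. Goncharov, Groupes fondamentaux motiviques de Tate mixte, *Ann. Sci. École Norm. Sup.* 38 (2005).

[8] E. Fadell, L. Neuwirth, Configuration spaces, *Math. Scand.* 10 (1962).

[9] J. Holstein, Morita cohomology, and Morita cohomology and homotopy locally constant sheaves, *Math. Proc. Cambridge Philos. Soc.* 158 (2015).

[10] A. Joyal, Une théorie combinatoire des séries formelles, *Adv. in Math.* 42 (1981).

[11] M. Kashiwara, P. Schapira, *Sheaves on manifolds*, Springer, 1990.

[12] B. Knudsen, J. Miller, P. Tosteson, Extremal stability for configuration spaces, arXiv:2109.03855.

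[13] J. Lurie, *Higher algebra*, 2017.

[14] J. McCleary, *A user's guide to spectral sequences*, 2nd ed., Cambridge University Press, 2001.

[15] J. Milnor, J. Moore, On the structure of Hopf algebras, *Ann. of Math.* 81 (1965).

[16] T. Moriyama, The mapping class group action on the homology of the configuration spaces of surfaces, *J. London Math. Soc.* 76 (2007).

[17] D. Petersen, Cohomology of generalized configuration spaces, *Compositio Math.* 156 (2020), arXiv:1807.07293.

[18] R. P. Stanley, Differentiably finite power series, *European J. Combin.* 1 (1980).

[19] B. Totaro, Configuration spaces of algebraic varieties, *Topology* 35 (1996), 1057–1067.
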